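\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\poles}{\boldsymbol{\alpha}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\sloppy

\begin{center}
{\large\bf The $x$-$y$ symmetry of the $F_g$ algebraic invariants\\ by rotation of the projection.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}: We give a short proof of the $x$-$y$ symmetry of the invariants $F^{(g)}$, $g\geq2$, for regular algebraic curves of any genus, without mixed correlation functions. The symmetry is known to need a correction for some curves, and the proof gives that correction in closed form.
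\end{quote}

\section{Introduction}

The topological expansion of a formal hermitian matrix integral can be computed from an algebraic equation $\mathcal E(x,y)=0$, its spectral curve \cite{CEO}. Eynard and Orantin \cite{EOFg} turned this computation into a definition, which attaches numbers $F^{(g)}$ to a curve whether or not it comes from a matrix model. The definition uses residues at the zeroes of $dx$, so the two coordinates play very different roles in it.

The main theorem of \cite{EOxy} asserts that $F^{(g)}$ is nevertheless unchanged by the exchange $x\leftrightarrow y$. As printed, for every curve, that statement is false \cite{BS,BHLMR}. Its authors later restored some missing integration constants, and obtained a corrected symmetry for all regular curves \cite{EO13}.

We know of two proofs. The one in \cite{EOxy,EO13} builds several families of mixed correlation functions by a simultaneous induction. The other starts from the formula of \cite{ABDKS1,ABDKS2}, which expresses all correlators of the exchanged curve as sums over graphs. From it, Hock \cite{Hock} writes the difference of the two $F^{(g)}$'s as a residue, which has been evaluated for some families of rational curves \cite{Hock,gap}.

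Here we give a proof which needs neither construction. Theorem \ref{main} computes the difference of the two $F^{(g)}$'s for every regular curve, so it gives the statement of \cite{EOxy} in all cases where that statement is true. The version of \cite{EO13} is recovered in section \ref{secadd}. Like the earlier proofs, ours concerns $g\geq2$. The invariants $F^{(0)}$ and $F^{(1)}$ have separate definitions, and are treated in \cite{EOFg}.

\bigskip
{\bf Rotating the projection}

We join the two projections by the family $x+sy$. The derivative of $F^{(g)}$ with respect to $s$ is a residue of $y^2W_1^{(g)}$, and the loop equations force this residue to vanish. It remains to let $s\to0$ and $s\to\infty$. In these limits some branch points run into the poles, and a rescaling shows that each such group contributes either nothing or a Gaussian free energy.

Several ingredients have precedents. For mirror curves, $x\to x+sy$ is the change of framing, and Bouchard and Su{\l}kowski \cite{BS} observed that $F^{(g)}$ is independent of a generic framing but may jump at special ones. Lemma \ref{entire} is a form of the ``quantum spectral curve'' of \cite[Appendix A]{EOxy}, and lemma \ref{var} is a case of the variational formula of \cite[section 5]{EOFg}; both are proved again below. Limits of the recursion are studied in general in \cite{limits}, and a factorization at conifold points in \cite{CCFZ}; we do not use those results.

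\section{Correlation functions of one projection}

Let $\Sigma$ be a compact connected Riemann surface, with two non-constant meromorphic functions $x$ and $y$. Let $B$ be its Bergman kernel: the symmetric bidifferential whose only singularity is $dz\,dz'/(z-z')^2$ on the diagonal, and whose $\A$-cycle integrals vanish.\footnote{The modified cycles of \cite{EOFg} are allowed. We only use that $\oint_\A B=0$, and that a holomorphic form with vanishing $\A$-cycle integrals is zero.} We keep $\Sigma$ and $B$ fixed when we change $x$ and $y$.

We write $\bfa$ for the set of zeroes of $dx$, called branch points, and $\poles$ for the set of points where $x$ or $y$ has a pole. A residue at a set means the sum of the residues at its points.

\begin{definition}
The pair $(x,y)$ is \emph{regular} if the zeroes of $dx$ are simple, and at each of them $y$ is finite and $dy\neq0$. We say that $x$ \emph{dominates} $y$ if $y/x$ is finite at every point of $\poles$.
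\end{definition}

Regularity is the usual hypothesis of the recursion, as formulated in \cite{EO13}, and we assume it. Near a branch point, $z\mapsto\bar z$ is the non-trivial involution which preserves $x$. Set $W_1^{(0)}=y\,dx$, $W_2^{(0)}=B$ and
\[
K(p,z)=\frac{\frac12\int_{\bar z}^{z}B(p,\cdot)}{(y(z)-y(\bar z))\,dx(z)} .
\]
For a list $J$ of $n$ points, with $2g+n\geq2$, one defines
\begin{equation}\label{TR}
\begin{split}
W^{(g)}_{n+1}(p,J)=\Res_{z\to\bfa}K(p,z)\Big[&W^{(g-1)}_{n+2}(z,\bar z,J)\\
&+\sideset{}{'}\sum_{h,\,I\subset J}W^{(h)}_{|I|+1}(z,I)\,W^{(g-h)}_{n-|I|+1}(\bar z,J\setminus I)\Big],
\end{split}
\end{equation}
where the prime excludes the terms containing $W_1^{(0)}$. For $g\geq2$,
\begin{equation}\label{defF}
F^{(g)}(x,y)=\frac1{2-2g}\Res_{\bfa}\Phi\,W_1^{(g)},\qquad d\Phi=y\,dx .
\end{equation}
We call $W_n^{(g)}$ \emph{stable} if $2g+n\geq3$. When \eqref{TR} is unfolded, each term of such a form contains $2g-2+n$ kernels $K$.

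\subsection{Loop equations}

It is convenient to use the functions
\[
w_n^{(g)}=\frac{W_n^{(g)}(p_1,\dots,p_n)}{dx(p_1)\cdots dx(p_n)},\qquad
w(p_1,\dots,p_n)=\sum_{g\geq0}\hbar^{g+n-1}w_n^{(g)} .
\]
Statements about series in $\hbar$ are meant coefficient by coefficient.

We take three basic properties of the recursion from \cite[section 4]{EOFg}; see \cite{BEO} for the local form of (P2). Each involves a single projection.

\begin{itemize}
\item[(P1)] A stable $W_n^{(g)}$ is symmetric and meromorphic. In each variable it has poles only at $\bfa$, no residues, and vanishing $\A$-cycle integrals.
\item[(P2)] (Loop equations.) If the points of $J$ are distinct and outside $\bfa\cup\poles$, then
\begin{align*}
L(z;J)&=w(z,J)+w(\bar z,J),\\
Q(z;J)&=w(z,\bar z,J)+\sum_{I\subset J}w(z,I)\,w(\bar z,J\setminus I)
\end{align*}
are holomorphic functions of $x(z)$ near each branch point.
\item[(P3)] (Dilaton equation.) For $g\geq1$,
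\[
\Res_{p\to\bfa}\Phi(p)\,W_2^{(g)}(p,q)=(1-2g)\,W_1^{(g)}(q).
\]
\end{itemize}

\subsection{A sum rule}

For a finite set of points $J$, let $M(J)$ be the sum, over the partitions of $J$, of the product of the $w$'s of the blocks, with $M(\emptyset)=1$. Let $p^1,\dots,p^d$ be the points at which $x$ takes the value $\xi$, and put
\[
e_k(\xi)=\sum_{i_1<\dots<i_k}M(p^{i_1},\dots,p^{i_k}).
\]

\begin{lemma}\label{entire}
Each $e_k$ is an entire function of $\xi$.
\end{lemma}

\begin{proof}
Isolating the blocks which contain $z$ or $\bar z$ gives
\begin{equation}\label{MLQ}
\begin{split}
M(z,J)+M(\bar z,J)&=\sum_{I\subset J}L(z;I)\,M(J\setminus I),\\
M(z,\bar z,J)&=\sum_{I\subset J}Q(z;I)\,M(J\setminus I).
\end{split}
\end{equation}
Let $\Delta$ be a small disc around $\xi_0\in\C$. Its preimage under $x$ is a disjoint union of discs $U_1,\dots,U_r$, each covering $\Delta$ once or twice. In the sum defining $e_k$, let the points of $U_j$ lie above their own variable $\xi_j\in\Delta$. This gives a function of $(\xi_1,\dots,\xi_r)$ which is holomorphic where all $\xi_j\neq\xi_0$.

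Let one $\xi_j$ tend to $\xi_0$, the others being fixed. If $U_j$ is a simple cover, no term is singular. If it is a double cover, group the terms according to their set $J$ of points outside $U_j$. Each group is $M(J)$ or a left hand side of \eqref{MLQ}, and stays finite by (P2). Thus the Laurent expansion contains no negative power of any $\xi_j-\xi_0$. The function is holomorphic on $\Delta^r$, and $e_k$ is its restriction to the diagonal.
\end{proof}

\begin{theorem}\label{sumrule}
If $(x,y)$ is regular and $x$ dominates $y$, then for $g\geq2$
\[
\Res_{\poles}\,y^2\,W_1^{(g)}=\Res_{\bfa}\,y^2\,W_1^{(g)}=0 .
\]
\end{theorem}

\begin{proof}
Write $v_i=w(p^i)$, $v_{ij}=w(p^i,p^j)$, $v_{ijk}=w(p^i,p^j,p^k)$, and let $\sigma_k$ be the elementary symmetric functions of the $v_i$. Then
\begin{gather*}
e_1=\sigma_1,\qquad e_2=\sigma_2+\sum_{i<j}v_{ij},\\
e_3=\sigma_3+\sum_{i<j}(\sigma_1-v_i-v_j)\,v_{ij}+\sum_{i<j<k}v_{ijk}.
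\end{gather*}
By Newton's identity, the entire function $P=e_1^3-3e_1e_2+3e_3$ equals
\begin{equation}\label{P}
P=\sum_iv_i^3-3\sum_{i\neq j}v_i\,v_{ij}+3\sum_{i<j<k}v_{ijk}.
\end{equation}

Near a pole of $x$, choose a coordinate $\zeta$ with $x=\zeta^{-\mu}$. Then $d\zeta/dx=-\zeta/(\mu x)$, and the coordinates of two distinct points $p^i,p^j$ near this pole have as ratio a root of unity other than $1$. Hence, at distinct points above $\xi\to\infty$,
\begin{equation}\label{growth}
w_1^{(0)}=y=O(\xi),\qquad w_2^{(0)}=O(\xi^{-2}),\qquad
w_n^{(h)}=o(\xi^{-n})\ \text{ if stable}.
\end{equation}
The first estimate is the domination hypothesis. For $g\geq2$ the form $W_2^{(g-1)}$ is stable, so the coefficient of $\hbar^g$ in \eqref{P} is
\[
3\sum_iy(p^i)^2\,w_1^{(g)}(p^i)+o(\xi^{-1}).
\]
Its integral over a circle $|\xi|=R$ is zero. Letting $R\to\infty$ gives $\Res_{\poles}y^2W_1^{(g)}=0$. The residue at $\bfa$ then vanishes by the residue theorem.
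\end{proof}

\section{Proof of the \texorpdfstring{$x$-$y$}{x-y} symmetry}

From now on both $(x,y)$ and $(y,x)$ are regular. For $\alpha\in\poles$ put $t_\alpha=\Res_\alpha y\,dx=-\Res_\alpha x\,dy$, and define
\begin{align*}
S_y&=\{\text{simple poles of $y$ at which $x$ is finite}\},\\
S_x&=\{\text{simple poles of $x$ at which $y$ is finite}\}.
\end{align*}
At these points $t_\alpha\neq0$, by regularity. Let
\[
c_g=F^{(g)}(u+1/u,\,1/u)
\]
be the invariant of the Gaussian curve, on the Riemann sphere with coordinate $u$.

\begin{theorem}\label{main}
For every $g\geq2$,
\begin{equation}\label{eqmain}
\boxed{\;F^{(g)}(x,y)+c_g\sum_{\alpha\in S_y}t_\alpha^{2-2g}
=F^{(g)}(y,x)+c_g\sum_{\alpha\in S_x}t_\alpha^{2-2g}\;}
\end{equation}
In particular, $F^{(g)}(x,y)=F^{(g)}(y,x)$ whenever every simple pole of either function is also a pole of the other.
\end{theorem}

\begin{remark}
It is known that $c_g=\mathsf B_{2g}/(2g(2g-2))$, where $\mathsf B_{2g}$ is the Bernoulli number; see \cite{Norbury}, and \cite{Hock} for the present sign convention. The proof does not use this value.
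\end{remark}

\subsection{Preliminaries}

Put
\[
x_s=x+sy,\qquad \rho=-\frac{dx}{dy},\qquad\text{so that}\qquad dx_s=(s-\rho)\,dy .
\]
We call $s\in\C$ \emph{generic} if it is non-zero, is not a critical value of $\rho$, and is not in $\rho(\poles)$. Only finitely many values are excluded, so the generic values form a connected set.

Let $s$ be generic. At a point of $\poles$, the leading terms of $dx$ and $s\,dy$ do not cancel. So $x_s$ has a pole there, and $x_s$ dominates $y$. At a zero of $dy$ we have $dx_s=dx\neq0$. The zeroes of $dx_s$ are therefore the solutions of $\rho=s$, they are simple, and $(x_s,y)$ is regular.

The proof has three steps. We first show that $F^{(g)}(x_s,y)$ does not depend on the generic value $s$. We then compute its limit at $s=0$, which is the left hand side of \eqref{eqmain}. Finally we check that the same constant is obtained if we start from $(y,x)$.

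\subsection{Variation of the projection}

In this subsection $s$ is generic, and $W_n^{(g)}$, $w$, $\bfa$, $\Phi$ refer to $(x_s,y)$. They depend holomorphically on $s$, locally. Let $\partial_s$ be the derivative at fixed points $p_i\in\Sigma$, and let $\delta$ be the derivative at fixed values $x_s(p_i)$. On forms,
\begin{equation}\label{delta}
\delta W=\partial_sW-\sum_id_{p_i}\Big(\frac{y(p_i)\,W}{dx_s(p_i)}\Big).
\end{equation}
For a form $\eta$ in the variable $q$, we write $\I_q\,\eta=\frac12\Res_{q\to\poles}y(q)^2\eta(q)$.

\begin{lemma}\label{var}
For all $g\geq0$ and $n\geq1$,
\[
\delta W_n^{(g)}(p_1,\dots,p_n)=\I_q\,W_{n+1}^{(g)}(p_1,\dots,p_n,q).
\]
\end{lemma}

\begin{proof}
Let $D_n^{(g)}$ be the difference of the two sides. For $(g,n)=(0,1)$ both sides equal $-y\,dy$, by \eqref{delta} and by the residue theorem. We continue by induction on $2g+n$. Fix $n-1$ points $J$ in general position, and consider the 1-form $D(z)=D_n^{(g)}(z,J)$.

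Since $x_s$ dominates $y$, the vector field $y/dx_s$ has poles only at $\bfa$. By \eqref{delta} and (P1), $D$ has vanishing $\A$-cycle integrals and has poles only at $\bfa$. This includes the case $(g,n)=(0,2)$, because $\delta$ kills the singular part $dx_s(z)\,dx_s(p)/(x_s(z)-x_s(p))^2$ of $B(z,p)$.

Let $L^{(g)}(z;J)$ and $Q^{(g)}(z;J)$ be the coefficients of $\hbar^{g+|J|}$ in (P2). Near a branch point $a$ they are holomorphic in $x_s(z)$, on a disc which can be kept fixed when $s$ varies slightly. By Cauchy's formula, $\delta L^{(g)}$ and $\delta Q^{(g)}$ are holomorphic there too. Therefore
\begin{gather*}
\delta L^{(g)}(z;J)-\I_q\big[L^{(g)}(z;J,q)\,dx_s(q)\big],\\
\delta Q^{(g)}(z;J)-\I_q\big[Q^{(g)}(z;J,q)\,dx_s(q)\big]
\end{gather*}
are holomorphic at $a$. Both $\delta$ and the insertion of $q$ act on products by the Leibniz rule. These two expressions are thus obtained from $L^{(g)}$ and $Q^{(g)}$ by replacing one $W$ at a time by the corresponding $D$. By the induction hypothesis they reduce, up to the factors $dx_s$ of the points of $J$, to
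\[
\frac{D(z)+D(\bar z)}{dx_s(z)}\qquad\text{and}\qquad
\frac{y(\bar z)D(z)+y(z)D(\bar z)}{dx_s(z)} .
\]
Eliminating $D(\bar z)$ shows that $(y(z)-y(\bar z))D(z)/dx_s(z)$ is holomorphic at $a$. Both $y(z)-y(\bar z)$ and $dx_s(z)$ have a simple zero at $a$, so $D$ has no pole there. Hence $D$ is holomorphic on $\Sigma$ with vanishing $\A$-cycle integrals, and $D=0$.
\end{proof}

\begin{theorem}\label{const}
For $g\geq2$, $F^{(g)}(x_s,y)$ takes the same value for all generic $s$.
\end{theorem}

\begin{proof}
Write the residues in \eqref{defF} as integrals over loops whose images under $x_s$ are fixed. We have $\delta\Phi=-y^2/2$, up to a constant which does not contribute. By lemma \ref{var} and (P3),
\begin{align*}
(2-2g)\,\frac{d}{ds}F^{(g)}(x_s,y)
&=-\frac12\Res_{\bfa}y^2W_1^{(g)}+\I_q\Res_{p\to\bfa}\Phi(p)\,W_2^{(g)}(p,q)\\
&=-\frac12\Res_{\bfa}y^2W_1^{(g)}+\frac{1-2g}2\Res_{\poles}y^2W_1^{(g)} .
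\end{align*}
Both terms vanish by theorem \ref{sumrule}.
\end{proof}

\subsection{The two ends of the family}

\begin{theorem}\label{limit}
For $g\geq2$,
\[
\lim_{s\to0^+}F^{(g)}(x_s,y)=F^{(g)}(x,y)+c_g\sum_{\alpha\in S_y}t_\alpha^{2-2g}.
\]
\end{theorem}

\begin{proof}
The branch points of $x_s$ solve $\rho=s$, so they tend to the zeroes of $\rho$, counted with multiplicity. One of them tends to each zero of $dx$; we call these the main group. The others form one group for each $\alpha\in\poles$ with $\rho(\alpha)=0$.

\medskip\noindent
$\bullet$ {\bf Rescaling near a pole.} At such an $\alpha$ there is a local coordinate $\zeta$ in which
\[
x=x_0+\zeta^{-\mu},\qquad y=\kappa\,\zeta^{-\nu}(1+O(\zeta)),\qquad \kappa\neq0,\quad\nu\geq1,\quad\nu>\mu .
\]
Either $x$ has a pole and $\mu\geq1$, or $x$ is finite and, by regularity, $\mu=-1$. Consequently
\begin{equation}\label{munu}
\mu+\nu\geq0,\quad\text{with equality exactly when }\alpha\in S_y .
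\end{equation}
Every point of $S_y$ is a zero of $\rho$, and so occurs here.

Put $\epsilon=s^{1/(\nu-\mu)}$ and $\zeta=\epsilon u$. Uniformly for $u$ in compact subsets of $\C^*$,
\[
\epsilon^\mu(x_s-x_0)\to X=u^{-\mu}+\kappa u^{-\nu},\qquad
\epsilon^\nu y\to Y=\kappa u^{-\nu}.
\]
The form $dX$ has $\nu-\mu$ simple zeroes in $\C^*$, at which $dY\neq0$. As $\rho$ vanishes to order $\nu-\mu$ at $\alpha$, they account for the whole group.

Draw fixed small disjoint discs around these zeroes in the $u$-plane, and around the zeroes of $dx$ in $\Sigma$. On the discs of the group $\alpha$ we use the coordinate $u$ and the rescaled functions. The true $K$ and $\Phi$ are then $\lambda_\alpha$ and $\lambda_\alpha^{-1}$ times the rescaled ones, where
\[
\lambda_\alpha=\epsilon^{\mu+\nu}.
\]
Within the group $\alpha$ we have $B=du\,du'/(u-u')^2+O(\epsilon^2)$. Between two different groups $B$ tends to $0$, because $d\zeta=\epsilon\,du$.

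\medskip\noindent
$\bullet$ {\bf Passing to the limit.} Regard the $\lambda_\alpha$ for a moment as independent variables. Unfolding \eqref{TR} and \eqref{defF} writes $F^{(g)}$ as a finite sum of iterated residues, each with $2g-1$ kernels and one $\Phi$. A term vanishes unless $\Phi(p)$ and the outermost kernel $K(p,z)$ are taken at the same branch point, since otherwise there is no pole in $p$. The factor $\lambda_\alpha^{-1}$ therefore always cancels, and $F^{(g)}$ is a \emph{polynomial} in the $\lambda_\alpha$, of degree at most $2g-2$.

Each of its coefficients is a sum of iterated residues of the rescaled data. It is thus a fixed polynomial in $1/x''(a)$, $1/y'(a)$ and finitely many Taylor coefficients of $x$, $y$, $\Phi$ and the regular part of $B$ at the branch points $a$, where these letters now denote the rescaled data. All these quantities converge, so the coefficients converge to those of the limiting data.

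For the limiting data $B$, and with it $K$, vanishes between different groups. By induction in \eqref{TR}, the recursion then runs separately in each group. The limiting polynomial is
\[
F^{(g)}(x,y)+\sum_\alpha\lambda_\alpha^{2g-2}F_\alpha ,
\]
where $F_\alpha$ is the invariant \eqref{defF} of $(X,Y)$, computed with the branch points in $\C^*$.

Now restore the values of the $\lambda_\alpha$. By \eqref{munu}, $\lambda_\alpha\to0$ unless $\alpha\in S_y$. If $\alpha\in S_y$, then $\lambda_\alpha=1$, $\kappa=t_\alpha$, and
\begin{equation}\label{gauss}
X=u+t_\alpha/u,\qquad Y=t_\alpha/u .
\end{equation}
After the substitution $u\to\sqrt{t_\alpha}\,u$, this is the Gaussian curve with $y\,dx$ multiplied by $t_\alpha$. Hence $F_\alpha=c_g\,t_\alpha^{2-2g}$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of theorem \ref{main}]
Let $s$ be generic for $(x,y)$. Then $1/s$ is generic for $(y,x)$. By theorems \ref{const} and \ref{limit}, the two sides of \eqref{eqmain} are
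\[
F^{(g)}(x+sy,\,y)\qquad\text{and}\qquad F^{(g)}(y+x/s,\,x).
\]
The projections $x_s$ and $y+x/s=x_s/s$ have the same branch points and the same involutions, and
\[
x\,d(x_s/s)=-y\,dx_s+d\big(x_s^2/2s\big).
\]
Passing from the first pair to the second therefore changes $K$ into $-K$, hence $W_1^{(g)}$ into $-W_1^{(g)}$, and $\Phi$ into $-\Phi+x_s^2/2s$. The extra term does not contribute, since at each branch point
\[
\Res_{z\to a}x_s(z)^2\,W_1^{(g)}(z)=\frac12\Res_{z\to a}x_s(z)^2\big(W_1^{(g)}(z)+W_1^{(g)}(\bar z)\big)=0
\]
by (P2). The two invariants are equal.
\end{proof}

\subsection{Examples}

{\bf The 2-matrix model and the minimal models.} Here $x$ and $y$ have the same set of poles. For all regular curves of these kinds, $F^{(g)}(x,y)=F^{(g)}(y,x)$.

\medskip\noindent
{\bf The Gaussian curve.} For $x=u+1/u$ and $y=1/u$, the form $dy$ has no zero. So $F^{(g)}(y,x)=0$, whereas $F^{(g)}(x,y)=c_g\neq0$. The difference comes from $S_x=\{\infty\}$, and the correction in \eqref{eqmain} cannot be dropped.

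\subsection{Additional properties}\label{secadd}

The same three steps give the symmetry in the form stated in \cite{EO13}. Fix paths from a point $o$ to the points of $\poles$, and define
\[
G^{(g)}(x,y)=F^{(g)}(x,y)-\frac1{2-2g}\int_\gamma W_1^{(g)},\qquad
\gamma=\sum_{\alpha\in\poles}t_\alpha\,[o,\alpha].
\]
Since $W_1^{(g)}$ has no residues, the paths may be moved across branch points. Since $\sum_\alpha t_\alpha=0$, the boundary of $\gamma$ is supported on $\poles$. For $(y,x)$ we use the same paths, so that $\gamma$ becomes $-\gamma$.

\begin{theorem}
For every $g\geq2$, $G^{(g)}(x,y)=G^{(g)}(y,x)$.
\end{theorem}

\begin{proof}
The form $y\,dx_s-y\,dx$ is exact, so $\gamma$ is the same for all pairs $(x_s,y)$.

\medskip\noindent
$\bullet$ {\bf Independence of $s$.} Work with $(x_s,y)$ for generic $s$. Fix $p$ such that $x_s(p)$ is finite and is not a branch value. Let $\nabla$ insert $p$ according to the Leibniz rule, with $\nabla w(J)=w(J,p)$. Then $\nabla M(J)=M(J,p)-w(p)M(J)$. The proof of lemma \ref{entire}, with $p$ as one more point outside the discs, shows that $\nabla e_k$ is holomorphic for $\xi\neq x_s(p)$. The same then holds for
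\[
\frac13\nabla P=\sum_iA(p^i)\,w(p^i,p)-\sum_{i\neq j}v_i\,w(p^i,p^j,p)+\sum_{i<j<k}w(p^i,p^j,p^k,p),
\]
where $A(p^i)=v_i^2-\sum_{j\neq i}v_{ij}$. The coefficients of $A=\sum_h\hbar^hA^{(h)}$ are meromorphic functions on $\Sigma$. We have $A^{(0)}=y^2$, and \eqref{growth} shows that $A^{(h)}$ vanishes on $\poles$ for $h\geq1$.

Take the coefficient of $\hbar^{g+1}$ in $\frac13\nabla P$. Its only finite pole comes from the double pole of $B(p^i,p)$, and has residue $dA^{(g)}(p)/dx_s(p)$. At infinity it equals $\sum_iy(p^i)^2w_2^{(g)}(p^i,p)+o(\xi^{-1})$. Integrating over a large circle gives $\I_qW_2^{(g)}(p,q)=-\frac12dA^{(g)}(p)$. By lemma \ref{var} and \eqref{delta},
\[
\partial_sW_1^{(g)}=d\Big(y\,w_1^{(g)}-\frac12A^{(g)}\Big).
\]
The function in brackets vanishes on $\poles$. Thus $\int_\gamma W_1^{(g)}$ is independent of $s$, and by theorem \ref{const} so is $G^{(g)}(x_s,y)$.

\medskip\noindent
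$\bullet$ {\bf The limit.} Comparing polar parts and $\A$-cycle integrals gives
\[
W_1^{(g)}(q)=\Res_{p\to\bfa}W_1^{(g)}(p)\int^pB(\cdot,q).
\]
Integrating over $q\in\gamma$, we see that $G^{(g)}$ is given by \eqref{defF} with $d\Phi=y\,dx_s-\Theta$, where $\Theta=\int_{q\in\gamma}B(\cdot,q)$. The form $\Theta$ does not depend on $s$, and its only poles are simple poles at the points $\alpha$, with residues $t_\alpha$.

On the discs of the group $\alpha$, the rescaled form $\lambda_\alpha\Theta=\lambda_\alpha(t_\alpha\,du/u+O(\epsilon))$ converges, so the proof of theorem \ref{limit} applies. The main group gives $G^{(g)}(x,y)$, and the groups with $\alpha\notin S_y$ give $0$. For $\alpha\in S_y$ we get the curve \eqref{gauss}, now with
\[
d\Phi=Y\,dX-t_\alpha\,du/u=d(Y^2/2).
\]
This contribution vanishes by theorem \ref{sumrule}. Hence $G^{(g)}(x_s,y)=G^{(g)}(x,y)$ for all generic $s$.

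\medskip\noindent
$\bullet$ {\bf The exchange.} From $(x+sy,y)$ to $(y+x/s,x)$, the invariant $F^{(g)}$ is unchanged, and both $W_1^{(g)}$ and $\gamma$ change sign. So $G^{(g)}$ is unchanged.
\end{proof}

\section{Conclusion}

We have derived the $x$-$y$ symmetry from one sum rule, $\Res y^2W_1^{(g)}=0$. All generic linear projections of a regular curve have the same $F^{(g)}$. Each of the two coordinate projections misses one Gaussian free energy for every point where that coordinate is finite and the other has a simple pole.

\medskip
Two questions are left for further work:

$\bullet$ For mirror curves, $x$ and $y$ have logarithmic singularities and the sums over sheets in lemma \ref{entire} are infinite. Does a local version of that lemma give the framing independence of $F^{(g)}$?

$\bullet$ For irregular curves, the exponent $\mu+\nu$ in \eqref{munu} can be negative. Can the limit still be taken as simply, and compared with the generalized recursion of \cite{ABDKS2}?

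\begin{thebibliography}{99}

\bibitem{ABDKS1} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, ``A universal formula for the $x-y$ swap in topological recursion'', arXiv:2212.00320.

\bibitem{ABDKS2} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, ``Degenerate and irregular topological recursion'', arXiv:2408.02608.

\bibitem{limits} G. Borot, V. Bouchard, N.K. Chidambaram, R. Kramer, S. Shadrin, ``Taking limits in topological recursion'', arXiv:2309.01654.

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin, ``Abstract loop equations, topological recursion and new applications'', {\em Commun. Number Theory Phys.} {\bf 9} (2015) 51--187, arXiv:1303.5808.

\bibitem{BHLMR} V. Bouchard, J. Hutchinson, P. Loliencar, M. Meiers, M. Rupert, ``A generalized topological recursion for arbitrary ramification'', arXiv:1208.6035.

\bibitem{BS} V. Bouchard, P. Su{\l}kowski, ``Topological recursion and mirror curves'', arXiv:1105.2052.

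\bibitem{CEO} L. Chekhov, B. Eynard, N. Orantin, ``Free energy topological expansion for the 2-matrix model'', {\em JHEP} {\bf 12} (2006) 053, math-ph/0603003.

\bibitem{CCFZ} J. Chen, L. Chen, B. Fang, Z. Zong, ``Conifold factorization in topological recursion and Gromov--Witten theory'', arXiv:2610.01557.

\bibitem{EOFg} B. Eynard, N. Orantin, ``Invariants of algebraic curves and topological expansion'', {\em Commun. Number Theory Phys.} {\bf 1} (2007) 347--452, math-ph/0702045.

\bibitem{EOxy} B. Eynard, N. Orantin, ``Topological expansion of mixed correlations in the hermitian 2 Matrix Model and $x$-$y$ symmetry of the $F_g$ algebraic invariants'', arXiv:0705.0958.

\bibitem{EO13} B. Eynard, N. Orantin, ``About the $x$-$y$ symmetry of the $F_g$ algebraic invariants'', arXiv:1311.4993.

\bibitem{Hock} A. Hock, ``Symplectic (non-)invariance of the free energy in topological recursion'', {\em Commun. Math. Phys.} {\bf 406} (2025) 192, arXiv:2502.18115.

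\bibitem{Norbury} P. Norbury, ``String and dilaton equations for counting lattice points in the moduli space of curves'', arXiv:0905.4141.

\bibitem{gap} ``The conifold gap from the $x$-$y$ swap: local recursion, the formal quintic, and toric mirrors'', preprint, arXiv:2612.09808.

\end{thebibliography}
\end{document}
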